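# $c$-number quantum Generalised Langevin Equation without the harmonisation approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $c$-number Generalised Langevin Equation (GLE) with real Gaussian noise reproduces the quantum dynamics of an anharmonic open system for times that grow as a power of $1/\hbar$. The harmonic bath may have memory and a finite band, and the coupling may be nonlinear. We require that the noise acts on every coordinate, that its band $(0,\Omega)$ extends well beyond the frequencies of the open system, and that the nonlinear part of the coupling is below a fixed threshold. For bounded anharmonic interactions and a bath that is Ohmic at low frequency, the error in the distribution of positions is at most $Ct\hbar^2(k_BT+\hbar\Omega)^{-3/2}$, up to a logarithm, down to $T=0$. The dependence on $\hbar$ and $T$ is optimal. We also obtain a trace-norm estimate for arbitrary initial states and corrections to all orders. A further estimate covers the unbounded coupling of Kantorovich, Ness, Stella and Lorenz. It justifies the pair correlation function which they conjectured, and shows that their undetermined non-Gaussian amplitudes are not needed.

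## I. Introduction

A simulation of a fragment of a solid or liquid must allow for energy exchange with the atoms that have been left out. If these form a harmonic bath, classical mechanics gives an exact answer: the fragment obeys a GLE with memory friction and a Gaussian random force [1]. The quantum counterpart is an equation for operators [2], which cannot be integrated trajectory by trajectory. One would like an equation for ordinary numbers, together with a statement of its accuracy.

Kantorovich, Ness, Stella and Lorenz [3] derived such an equation for the mean positions. They allowed a general potential, a coupling nonlinear in the system coordinates, and a correlated initial state. Three matters remained open:

- Their harmonisation approximation, a second-order expansion about the mean positions, has no error estimate. Near an instability the neglected spread grows exponentially, so the expansion cannot be expected to survive the Ehrenfest time, of order $\ln(1/\hbar)$.
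- Their pair correlation function rests on a conjectured closure relationship.
- Their noise is non-Gaussian, with undetermined higher amplitudes.

The Gaussian equation used below is not new. It is Schmid's quasiclassical Langevin equation [4], and it also follows from the truncated Wigner approximation [5]. It is common in simulations [6] and has recently been formulated for general non-Markovian problems [7]. It is exact for harmonic systems but gives incorrect escape rates at low temperature [8,9]. Exact stochastic representations exist [10], but they propagate density matrices with complex noise.

Rigorous long-time estimates have been published for Markovian environments. Hernández, Ranard and Riedel [11] proved quantum–classical correspondence up to times of order $\hbar^{-1/2}$, and established the threshold $\hbar^{4/3}$ for the diffusion constant. Galkowski and Zworski [12] obtained Hilbert–Schmidt estimates. Li [13] obtained trace-norm estimates for frictionless systems, with a rate that improves as the diffusion grows, and Smith [14] treated degenerate diffusion.

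All these works start from a Lindblad equation, which does not describe a cold phonon bath at finite coupling. Moreover, band-limited noise is analytic in time, so its past determines its future and there is no fresh randomness with which to smooth the state. Convergent expansions for Hamiltonian baths [15] require an anharmonicity too weak to create an instability. We know of no published estimate beyond the Ehrenfest time for unstable dynamics coupled to such a bath.

We give one here, using neither a Markov approximation nor an assumption of stable motion. The quantum correction is first written as a third-order response function. The low frequencies of this function are bounded by Gaussian integration by parts in the initial bath state, and the high frequencies by its own equation of motion. The two bounds close into a contraction, so no exponential growth appears. Gaussian integration by parts, and the control of unforced modes through forced ones, are ideas from the theory of classical stochastic equations [16].

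## II. Hamiltonian and equation of motion for the Wigner function

Let $x,p\in\mathbb R^d$ be the mass-scaled coordinates and momenta of the open system. The bath has normal modes $q_\lambda,p_\lambda$ with frequencies $\omega_\lambda>0$. Their number $N$ is finite, but it will not enter the estimates. With $B=\sum_\lambda c_\lambda q_\lambda\in\mathbb R^d$, the Hamiltonian is $\mathcal H=\mathcal H_0+U(x,B)$, where

$$
\mathcal H_0=\tfrac12p^2+\tfrac12x\cdot\Phi x+x\cdot B+\tfrac12\sum_\lambda\left(p_\lambda^2+\omega_\lambda^2q_\lambda^2\right).\tag{2.1}
$$

The symmetric matrix $\Phi$ need not be positive. Writing $X=(x,B)$ and $k=(k_x,k_B)$, we take the real anharmonic part in the form

$$
U(X)=\int e^{ik\cdot X}\,\nu(dk),\tag{2.2}
$$

where all moments of $|\nu|$ are finite. This class, also used in [15], contains cosines, Gaussians and all smooth functions of compact support.

The Hamiltonian of Ref. [3] has the form $U=U_0(x)+v(x)\cdot B$, with coupling function $V(x)=x+v(x)$. For $v\ne0$ it is unbounded in $B$, and it is treated in Section VII.

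We replace Planck's constant in the dynamics by a variable $h\in[0,\hbar]$. The Wigner function $F$ of the combined system obeys $\partial_sF=\mathcal G_hF$, with

$$
\mathcal G_h=-p\cdot\partial_x+(\Phi x+B)\cdot\partial_p+\sum_\lambda\left[-p_\lambda\partial_{q_\lambda}+(\omega_\lambda^2q_\lambda+c_\lambda\cdot x)\partial_{p_\lambda}\right]+\mathcal Q_h.\tag{2.3}
$$

In terms of $D=(D_x,D_B)=(\partial_p,\sum_\lambda c_\lambda\partial_{p_\lambda})$, the last term is

$$
\mathcal Q_h=\frac{U(X+ihD/2)-U(X-ihD/2)}{ih}=\int\nu(dk)\int_{-1/2}^{1/2}d\alpha\;i(k\cdot D)E_{k\alpha},\tag{2.4}
$$

where $E_{k\alpha}=e^{ik\cdot X}e^{\alpha h\,k\cdot D}$. Differentiation and integration by parts in $\alpha$ give

$$
\frac{\partial^r\mathcal Q_h}{\partial(h^2)^r}=\frac1{4^rr!}\int\nu(dk)\int_{-1/2}^{1/2}d\alpha\,\left(\tfrac14-\alpha^2\right)^r i(k\cdot D)^{2r+1}E_{k\alpha}.\tag{2.5}
$$

The generator is anti-Hermitian in $L^2$. Its repeated commutators with coordinates and derivatives are of at most first order in these, with bounded coefficients. By Gronwall's inequality, Schwartz functions therefore remain Schwartz and depend smoothly on $h^2\in[0,\hbar^2]$. This justifies the differentiations below.

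For $h>0$, let $\|F\|_h$ be the trace norm of the operator whose Wigner function, at Planck constant $h$, is $F$. This norm is preserved by $e^{s\mathcal G_h}$, by affine canonical transformations and by $E_{k\alpha}$, since each multiplies the operator by unitaries on the left and right. If $\hat a_h$ is the operator with Weyl symbol $a(x,p)$, then $|\int aF|\le\|\hat a_h\|\,\|F\|_h$.

## III. $c$-number quantum GLE

Let $\rho_1$ be a state of the open system, with Wigner function $w_1$, and let $\rho_2^{eq}$ be the thermal state of the free bath. The initial density matrix is

$$
\rho^0=\mathcal U(\rho_1\otimes\rho_2^{eq})\,\mathcal U^\dagger,\qquad
\mathcal U=e^{i(\Theta x+V_0)\cdot\Pi/\hbar},\qquad
\Pi=\sum_\lambda\frac{c_\lambda p_\lambda}{\omega_\lambda^2}.\tag{3.1}
$$

Here $\Theta$ is a real matrix and $V_0$ a vector. The choice $\Theta=0$ gives a product state. If $\Theta x+V_0$ is the tangent to $V(x)$ at the initial mean position, we obtain the partition-free state of [3].

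The Wigner function of $\rho^0$ is $F^0=w_1(x,p')\,\mu(q'_\lambda,p_\lambda)$, where

$$
p'=p-\Theta^T\Pi,\qquad q'_\lambda=q_\lambda+c_\lambda\cdot(\Theta x+V_0)/\omega_\lambda^2.
$$

For a point $z=(q'_\lambda,p_\lambda)$ of the bath phase space, $\mu(z)\propto e^{-\|z\|_*^2/2}$, with

$$
\|z\|_*^2=\sum_\lambda\frac{q_\lambda'^2+p_\lambda^2/\omega_\lambda^2}{A_\lambda},\qquad
A_\lambda=\frac{\hbar}{2\omega_\lambda}\coth\frac{\hbar\omega_\lambda}{2k_BT}.\tag{3.2}
$$

The function $F^0$ is kept fixed when $h$ is varied. At $h=\hbar$ the evolution is the exact quantum one. At $h=0$ it follows Newton's equations, from which the bath can be eliminated:

$$
\begin{aligned}
\ddot x&=-\Phi x-B-\partial_xU,\\
B(t)&=-\xi_z(t)-K(t)\left[\Theta x(0)+V_0\right]-\int_0^t\chi(t-s)\,\left[x+\partial_BU\right](s)\,ds .
\end{aligned}\tag{3.3}
$$

The kernels and the random force are

$$
K(s)=\sum_\lambda\frac{c_\lambda c_\lambda^T}{\omega_\lambda^2}\cos\omega_\lambda s,\qquad\chi=-\dot K,\qquad
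\xi_z(s)=-\sum_\lambda c_\lambda\left(q'_\lambda\cos\omega_\lambda s+\frac{p_\lambda}{\omega_\lambda}\sin\omega_\lambda s\right).
$$

One samples $z$ from $\mu$ and $(x(0),p')$ from $w_1$, with signed weights if necessary, and sets $\dot x(0)=p'+\Theta^T\Pi_z$. Averages are denoted by an over-bar. The force is Gaussian, with

$$
\overline{\xi(t)\xi^T(s)}=\sum_\lambda A_\lambda c_\lambda c_\lambda^T\cos\omega_\lambda(t-s).\tag{3.4}
$$

For $U=U_0(x)+v(x)\cdot B$, put $W=\frac12x\cdot\Phi x+U_0$. Integration by parts in (3.3) then gives

$$
\begin{aligned}
\ddot x={}&-\nabla W+V'(x)^TK(0)V(x)-\int_0^tV'(x(t))^TK(t-s)V'(x(s))\,\dot x(s)\,ds\\
&+V'(x)^T\left\{\xi(t)+K(t)\left[\Theta x(0)+V_0-V(x(0))\right]\right\}.
\end{aligned}\tag{3.5}
$$

This has the conservative force, the friction kernel and the conjectured amplitudes $A_\lambda$ of [3]. The trajectories here are phase-space samples. It is their ensemble that will be compared with quantum mechanics.

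## IV. Properties of the random force

### A. Derivatives of the bath state

Since $A_\lambda\ge h/2\omega_\lambda$, the function $\mu$ is a quantum state for every $0<h\le\hbar$. An imaginary translation by $iz$ multiplies $\mu$ by $e^{\|z\|_*^2/2}$ and a plane wave. Plane waves and real translations preserve $\|\cdot\|_h$, so the translated function has norm $e^{\|z\|_*^2/2}$.

Take directions $z_1,\dots,z_j$ with $\|z_i\|_*=1$. Cauchy's estimate on a polydisc of radius $j^{-1/2}$ gives

$$
\|\partial_{z_1}\cdots\partial_{z_j}\mu\|_h\le m_j:=(ej)^{j/2},\qquad m_0=1.\tag{4.1}
$$

### B. Impulses produced by the bath

We need a fluctuation of the bath to be able to imitate a short impulse.

**Impulse condition**, with parameters $\tau$ and $\eta$. For every interval $I\subset[0,t]$ of length $\tau$ and every unit vector $e$, there are a point $z$ and a probability density $\phi$ on $I$ such that

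$$
\|z\|_*\le\eta,\qquad\int_0^t|\xi_z(s)-\phi(s)e|\,ds+|\Theta^T\Pi_z|\le\tfrac1{10}.\tag{4.2}
$$

We now verify this condition for a bath whose modes fill a band. Suppose that, as $N\to\infty$, the measure $\sum_\lambda c_\lambda c_\lambda^T\delta(\omega-\omega_\lambda)/\omega_\lambda$ converges vaguely to $(2/\pi)J(\omega)\,d\omega$. Suppose also that $J$ is continuous on $(0,\Omega)$, with smallest eigenvalue $J_-(\omega)>0$ there. Nothing is assumed above $\Omega$.

**Lemma 1.** For each integer $m\ge1$ there is a number $L$, depending only on $m$ and $\|\Theta\|$, such that for $t\ge L/\Omega$ and all sufficiently large $N$ the impulse condition holds with

$$
\tau=\frac L\Omega,\qquad
\eta^2=4^m\int_0^\Omega\frac{\min(1,\omega t)^{2m}\,d\omega}{\hbar J_-(\omega)\coth(\hbar\omega/2k_BT)}.\tag{4.3}
$$

*Proof.* Fix a Schwartz probability density $\phi_0$ whose Fourier transform is supported in $[-1,1]$. Let $s_*$ be the midpoint of $I$, and put

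$$
H(s)=\sum_{l=0}^m(-1)^l\binom ml\,\Omega\,\phi_0\big(\Omega(s-s_*-lt)\big).
$$

Let $\phi$ be the normalised restriction of the term $l=0$ to $I$. The other terms are centred beyond $t+\tau/2$. Hence $\int_{-\infty}^t|H-\phi|$ tends to zero uniformly as $L\to\infty$. Choose $L$ to make it smaller than $1/[20(1+\|\Theta\|)]$.

The transform $\hat H(\omega)=\int H(s)e^{i\omega s}ds$ is supported in $[-\Omega,\Omega]$ and contains the factor $(1-e^{i\omega t})^m$. Thus $|\hat H|\le2^m\min(1,|\omega|t)^m$.

Let $S(\omega)=(\hbar/\pi)J(\omega)\coth(\hbar\omega/2k_BT)$ be the limiting spectrum of (3.4). Take a continuous cut-off $0\le\psi\le1$ with compact support in $(0,\Omega)$, and define $z$ by

$$
q'_\lambda+\frac{ip_\lambda}{\omega_\lambda}=-\frac{A_\lambda}{\pi}\,\psi(\omega_\lambda)\hat H(\omega_\lambda)\,c_\lambda^TS(\omega_\lambda)^{-1}e .
$$

As $N\to\infty$, uniformly in $s\in[0,t]$, $I$ and $e$,

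$$
\xi_z(s)\to\frac e\pi\,\mathrm{Re}\!\int\psi\hat He^{-i\omega s}d\omega,\qquad
\Pi_z\to-\frac e\pi\,\mathrm{Im}\!\int\frac{\psi\hat H}{\omega}\,d\omega,
$$

$$
\|z\|_*^2\to\frac1{\pi^2}\int\psi^2|\hat H|^2\,e^TS^{-1}e\,d\omega\le\frac{\eta^2}\pi .
$$

As $\psi\to1$, the first two limits tend to $H(s)e$ and $e\int_{-\infty}^0H$. Choosing first $\psi$ and then $N$ proves (4.2). ∎

## V. Response functions

### A. Conditions on the anharmonicity

Choose a number $b\ge4\int_0^t\|\chi(s)\|\,ds$, a frequency $\Lambda$ and an integer $n$. Put $\chi_\infty=\sup_{s\le t}\|\chi(s)\|$ and $\sigma^2=\|\sum_\lambda A_\lambda c_\lambda c_\lambda^T\|$, and define

$$
|k|_b=|k_x|+b|k_B|,\qquad
\theta(k)=\sigma|k_B|+\frac1\eta\left(\frac{|k_x|}\Lambda+\frac{\chi_\infty|k_B|}b\right),\qquad
\nu_n=(1+\theta)^n|\nu|.\tag{5.1}
$$

We assume the impulse condition together with

$$
\int|k_B|\,|k|_b\,d\nu_n\le\frac14,\qquad
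\|\Phi\|+b+\int|k_x|\,|k|_b\,d\nu_n\le\Lambda^2,\qquad
24\tau\le\frac1\Lambda\le t.\tag{5.2}
$$

The first inequality limits the nonlinear part of the coupling. The second makes $\Lambda$ a bound on the frequencies of the open system. By Lemma 1, the third asks that $\Omega\ge24L\Lambda$. If $\chi$ is integrable and bounded, $b$ and $\Lambda$ can be chosen independently of $t$.

One may always increase $\eta$, and $\theta\to0$ as $\hbar,T\to0$. If $U$ does not depend on $B$, the first inequality is void and $\sigma$ drops out. If, in addition, $J$ is positive at all frequencies, as for an exponential cut-off, we can take $\Omega$ as large as needed. There is then no restriction on the size of $U$.

### B. A bound with no exponential growth

By a *word* we mean an expression

$$
\int a\;e^{(t-s_r)\mathcal G_h}O_r\cdots O_2\,e^{(s_2-s_1)\mathcal G_h}O_1\,e^{s_1\mathcal G_h}F^0,\qquad0\le s_1\le\dots\le s_r\le t,\tag{5.3}
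$$

where the integral is over the whole phase space. Each *letter* $O_i$ is either an operator $E_{k\alpha}$ or one of the *derivative letters*

$$
e\cdot D_x,\qquad e\cdot D_B/b,\qquad e\cdot\partial_x/(6\Lambda),
$$

with $e$ a real unit vector. We also allow $\mu$ in $F^0$ to carry $j$ unit derivatives, as in (4.1). The weight of the word is $\varpi=1+\sum_i\theta(k_i)$, summed over its $E$-letters.

**Lemma 2.** Assume (4.2) and (5.2). Let $0<h\le\hbar$ and $\|\hat a_h\|\le1$, and let $w_1$ be a Schwartz function with $\|w_1\|_h\le1$. A word with $l\le n$ derivative letters has modulus at most $(2\eta\varpi)^l\,m_{l+j}$.

*Proof.* Fix $h$, $a$ and $w_1$. Let $M_{l,j}$ be the supremum of the modulus divided by $\varpi^l$, over all such words. Section II and (4.1) give $M_{0,j}\le m_j$. It suffices to prove

$$
M_{l,j}\le2\eta\max(M_{l-1,j},M_{l-1,j+1}).\tag{5.4}
$$

*The supremum is finite.* By the first form of (2.4), $\mathcal Q_h$ is a superposition of isometries of total weight $2\int d|\nu|/h$. Expand the propagators in $\mathcal Q_h$ and move every derivative letter onto $F^0$. The harmonic flow maps derivatives to derivatives, with coefficients bounded on $[0,t]$. Commuting a derivative with $E_{k\alpha}$ removes it and produces a factor $O(|k|)$. The word is therefore bounded by

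$$
\mathrm{const}\times\Big(1+\sum_i|k_i|\Big)^l\exp\Big[\frac{2t}h\int(1+|k|)^l\,d|\nu|\Big],
$$

so $M_{l,j}<\infty$. The size of this bound will not matter.

*Equations of motion.* By continuity we may take the times distinct and inside $(0,t)$. Remove one derivative letter, and denote the value of the remaining word by $\langle1\rangle$. Let $\langle O\rangle_s$ be its value with $O$ inserted at time $s$. Between other letters, $d\langle O\rangle_s/ds=\langle[O,\mathcal G_h]\rangle_s$. Define

$$
Y=\langle D_x\rangle_s,\qquad Y_\lambda=\langle\partial_{p_\lambda}\rangle_s,\qquad Y_B=\langle D_B\rangle_s,
$$

$$
(Q_x,Q_B)=-\int\nu(dk)\int d\alpha\;(k_x,k_B)\,\langle(k\cdot D)E_{k\alpha}\rangle_s .
$$

Momentum derivatives commute with all letters, so $Y$ and $Y_\lambda$ are continuous. Equation (2.3) gives $\dot Y=-\langle\partial_x\rangle_s$ and $\dot Y_\lambda=-\langle\partial_{q_\lambda}\rangle_s$. These jump at the $E$-letters, because $[\partial_x,E_{k\alpha}]=ik_xE_{k\alpha}$ and $[\partial_{q_\lambda},E_{k\alpha}]=i(c_\lambda\cdot k_B)E_{k\alpha}$. A second commutator gives

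$$
\ddot Y=-\Phi Y-Y_B-Q_x-i\langle1\rangle\sum_ik_{x,i}\,\delta(s-s_i),\tag{5.5}
$$

$$
\ddot Y_\lambda+\omega_\lambda^2Y_\lambda=-c_\lambda\cdot\Gamma,\qquad
\Gamma=Y+Q_B+i\langle1\rangle\sum_ik_{B,i}\,\delta(s-s_i).
$$

Since $a$ does not depend on the bath, $Y_\lambda(t)=\dot Y_\lambda(t)=0$. Therefore

$$
Y_\lambda(s)=-\int_s^t\frac{\sin\omega_\lambda(s'-s)}{\omega_\lambda}\,c_\lambda\cdot\Gamma(s')\,ds',\qquad
Y_B(s)=-\int_s^t\chi(s'-s)\Gamma(s')\,ds'.\tag{5.6}
$$

A derivative of $\mu$ along $z$ acts on $F^0$ as the bath derivative along $z$ plus $\Theta^T\Pi_z\cdot\partial_p$. Evaluating $Y_\lambda$ and $\dot Y_\lambda$ at $s=0$, we find

$$
\langle\partial_z\mu\rangle=\int_0^t\xi_z\cdot\Gamma\,ds+\Theta^T\Pi_z\cdot Y(0).\tag{5.7}
$$

The left side denotes the remaining word with one more derivative on $\mu$.

*Contraction.* Write $\|Y\|=\sup_{s,e}|e\cdot Y(s)|$, and set

$$
M=\varpi^lM_{l,j},\qquad M'=\varpi^{l-1}\max(M_{l-1,j},M_{l-1,j+1}),\qquad
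\kappa_x=\sum_i|k_{x,i}|,\qquad\kappa_B=\sum_i|k_{B,i}|.
$$

By definition $\|Y\|\le M$, $\|Y_B\|\le bM$, $|\langle1\rangle|\le M'$ and $|\langle\partial_z\mu\rangle|\le\|z\|_*M'$.

An extra $E$-letter multiplies $\varpi$ by at most $1+\theta(k)$. Hence (5.2) gives $\|Q_B\|\le M/4$, and it bounds the regular part of (5.5) by $\Lambda^2M$. Comparing $\dot Y$ with its average over an interval of length $1/\Lambda$ gives

$$
\|\dot Y\|\le3\Lambda M+\kappa_xM'.\tag{5.8}
$$

Equation (5.6) gives

$$
\|Y_B\|/b\le\tfrac5{16}M+(\chi_\infty/b)\,\kappa_BM'.\tag{5.9}
$$

To bound $e\cdot Y(s)$, choose an interval $I\ni s$ and take $z$ and $\phi$ from (4.2). The Cauchy–Schwarz inequality gives $|\xi_z|\le\sigma\eta$. Equation (5.7) then yields

$$
\Big|\int\phi\;e\cdot Y\,ds'\Big|\le\eta M'+\tfrac14M+\tfrac1{10}\cdot\tfrac54M+\sigma\eta\,\kappa_BM'.
$$

This average differs from $e\cdot Y(s)$ by at most $\tau\|\dot Y\|$. Since $3\Lambda\tau\le1/8$,

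$$
\|Y\|\le\tfrac12M+(\eta+\tau\kappa_x+\sigma\eta\,\kappa_B)M'.\tag{5.10}
$$

By (5.8)–(5.10) and the definition of $\theta$, the original word is at most $M/2+\eta\varpi M'$, whichever type of derivative letter was removed. Divide by $\varpi^l$ and take the supremum. As $M_{l,j}$ is finite, (5.4) follows. ∎

## VI. Sampling over the random force

### A. Comparison with the exact dynamics

Let $\rho(t)$ be the exact reduced density matrix and $w(t)$ its Wigner function. Let $w_c(t)$ be the distribution of $(x(t),\dot x(t))$ generated by (3.3), and $\rho_c(t)$ the corresponding operator. Put

$$
\delta(a)=\int a\,[w(t)-w_c(t)]\,dx\,dp,\qquad u_3=\int|k|_b^3\,d\nu_n .
$$

**Theorem 1.** Assume (4.2) and (5.2).

(a) Let $n=3$ and let $\rho_1$ be any mixture of Gaussian states. For every function $a$ of $x$ alone, or of $p$ alone, with $|a|\le1$,

$$
|\delta(a)|\le8\,u_3\,\hbar^2\eta^3\,t .\tag{6.1}
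$$

(b) Let $n=8d+11$ and $\Theta=0$. For every state $\rho_1$ with a Schwartz Wigner function,

$$
\|\rho(t)-\rho_c(t)\|_{\rm tr}+\|w(t)-w_c(t)\|_{L^1}\le C_d\,u_3\,\hbar^2\eta^3\,t\,(1+\Lambda\hbar\eta^2)^{4d+4}.\tag{6.2}
$$

The constant $C_d$ depends only on $d$. Thus (6.2) includes superpositions of arbitrarily distant wave packets, and the difference extends by continuity to all states.

*Proof.* Duhamel's formula gives

$$
\delta(a)=\int_0^{\hbar^2}d(h^2)\int_0^tds\int a\;e^{(t-s)\mathcal G_h}\,\frac{\partial\mathcal Q_h}{\partial(h^2)}\,e^{s\mathcal G_h}F^0 .\tag{6.3}
$$

By (2.5), the integrand is a superposition of words with three derivative letters, and the numerical factor is $\frac14\int(\frac14-\alpha^2)\,d\alpha=\frac1{24}$.

For (a) it suffices to treat a single Gaussian state. It remains a state for all $h\le\hbar$, so $\|w_1\|_h=1$. Also $\|\hat a_h\|\le1$. Lemma 2 bounds (6.3) by $(\hbar^2t/24)\,u_3(2\eta)^3m_3$, and $m_3<24$.

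For (b) we first smooth the state and the observable. Put

$$
\Delta=6\Lambda\hbar\left[\partial_p^2+(\partial_x/6\Lambda)^2\right],\qquad P=(1-\Delta)^{-(d+1)}.
$$

In suitable canonical coordinates, $\Delta$ is $\hbar$ times the Laplacian. The operator $P$ is convolution with a probability density $\varrho$ that has $2d+1$ integrable derivatives. The standard trace estimate [17],

$$
\|\varrho\|_h\le C\sum_{|\beta|\le2d+1}h^{|\beta|/2}\|\partial^\beta\varrho\|_{L^1},
$$

gives $\|\varrho\|_h\le c_d$ for all $h\le\hbar$, where we take $c_d\ge1$. We use the convolution inequalities [18]

$$
\|\varrho*w\|_h\le\|\varrho\|_h\|w\|_{L^1},\qquad\|\varrho*w\|_{L^1}\le\|\varrho\|_\hbar\|w\|_\hbar .
$$

They imply $\|P^2w_1\|_h\le c_d^2$. By duality, the operator with symbol $P^2a$ has norm at most $c_d^2\min(\sup|a|,\|\hat a_\hbar\|)$, for every $h\le\hbar$.

Now insert $w_1=(1-\Delta)^{2d+2}P^2w_1$ and $a=(1-\Delta)^{2d+2}P^2a$ into (6.3), and integrate the derivatives of $a$ by parts. This adds at most $8d+8$ derivative letters, at the times $0$ and $t$. By Lemma 2, each factor $\Delta$ costs at most $C_d\Lambda\hbar\eta^2$. Taking the supremum over Schwartz symbols $a$ with $\|\hat a_\hbar\|\le1$, and then over those with $\sup|a|\le1$, proves (6.2). ∎

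The mean positions considered in [3] are controlled as well. If both second moments of $x_i$ are at most $\ell^2$, and $\epsilon$ is the right side of (6.1), the Cauchy–Schwarz inequality gives $|\langle x_i\rangle_t-\overline{x_i(t)}|\le\ell\sqrt{2\epsilon}$.

### B. Dependence on temperature and time

We use $\hbar\coth(\hbar\omega/2k_BT)\ge\max(\hbar,2k_BT/\omega)$ in (4.3). If $J_-\ge\gamma\omega$ on $(0,\Omega)$, the choice $m=1$ gives

$$
\eta^2\le\frac4\gamma\min\left\{\frac\Omega{2k_BT},\ \frac{\frac12+\ln\Omega t}\hbar\right\}.
$$

For $T$ and $\gamma$ bounded above, enlarging $\eta$ to a fixed constant, if (5.2) requires it, changes only the prefactor. Hence

$$
|\delta(a)|\le C\,t\,\hbar^2\left[\frac{\Omega\,(1+\ln\Omega t)}{\gamma\,(k_BT+\hbar\Omega)}\right]^{3/2}.\tag{6.4}
$$

The logarithm can be dropped when $k_BT\ge\hbar\Omega$.

At fixed temperature the GLE is therefore accurate for $t\ll\hbar^{-2}$. At $T=0$ it is accurate up to times of order $\hbar^{-1/2}$, apart from logarithms. With $\gamma k_BT$ in the role of the diffusion constant, (6.4) also reproduces the threshold $\hbar^{4/3}$ of [11].

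If only $J_-\ge\gamma\omega^\alpha$ with $\alpha>1$, take $2m>\alpha-1$. Then $\eta^2\le Ct^{\alpha-1}/\hbar$, and the error is at most $C\hbar^{1/2}t^{(3\alpha-1)/2}$. The time of validity is again a power of $1/\hbar$.

### C. Can the rate be improved?

At fixed time the rate cannot be improved. Take $d=1$, $\Theta=V_0=0$ and $U=U(x)$, with $U'(0)=0$ and $U'''(0)\ne0$. Fix $t=1/\Lambda$ and a finite bath satisfying our conditions, and let $\mathcal E=k_BT+\hbar\Omega\to0$. Every $A_\lambda/\mathcal E$ stays between positive constants, so (6.1) is of order $\hbar^2\mathcal E^{-3/2}$.

Choose a centred Gaussian $\rho_1$ with variances $\mathcal E/\Omega^2$ in $x$ and $\mathcal E$ in $p$. Take $a=\exp(ik_0x/\sqrt{\mathcal E})$ with $k_0\neq0$ fixed.

Divide all phase-space coordinates by $\sqrt{\mathcal E}$. Then $h$ becomes $\tilde h=h/\mathcal E\le1/\Omega$, and $U$ becomes $U(\sqrt{\mathcal E}x)/\mathcal E$, whose derivatives of order two and higher are uniformly bounded. On Schwartz functions, uniformly in $\tilde h$, the propagator tends to that of the linearised system, and

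$$
\mathcal E^{-1/2}\,\partial\mathcal Q/\partial(\tilde h^2)\to-U'''(0)\,\partial_p^3/24 .
$$

Equation (6.3) therefore gives

$$
|\delta(a)|=\frac{\hbar^2}{24\,\mathcal E^{3/2}}\left[\Big|U'''(0)\,k_0^3\int_0^tg(s)^3ds\Big|\,e^{-k_0^2\Sigma/2}+o(1)\right].\tag{6.5}
$$

Here $\Sigma$ is the bounded variance of the rescaled position, and $g(s)=\partial x(s)/\partial p(0)$ is the linearised response. Since $|\ddot g(s)|\le\Lambda^2\sup_{s'\le s}|g(s')|$, we have $g(s)\ge2s-\Lambda^{-1}\sinh\Lambda s>0$ on $(0,t]$. The leading term is nonzero, so the order $\hbar^2(k_BT+\hbar\Omega)^{-3/2}$ is attained.

### D. Non-Gaussian corrections

Suppose that (5.2) holds with $n=3r$, and take $a$ and $\rho_1$ as in Theorem 1(a). Differentiate $\int a\,e^{t\mathcal G_h}F^0$ a total of $r$ times in $h^2$. By (2.5), a term with $l\le r$ time integrations contains $2r+l$ derivative letters. Lemma 2 bounds it by $C_rt^l\eta^{2r+l}$, where $C_r$ depends only on $r$ and the moments of $\nu_n$.

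For $\eta t\ge1$, in fixed units, the Taylor expansion through order $\hbar^{2r-2}$ therefore has a remainder of at most

$$
C_r\,(\hbar^2\eta^3t)^r .\tag{6.6}
$$

Its coefficients are evaluated at $h=0$, so they are response functions of the Gaussian GLE itself. For $U=U(x)$ the first is generated by the familiar Moyal term [5], which acts like a third cumulant $\hbar^2U'''/4$ of the force. The corrections are thus fixed by the potential and contain no free amplitudes.

## VII. Coupling linear in the bath displacements

We return to $U=U_0(x)+v(x)\cdot B$ and Eq. (3.5). We saturate the coupling at large $B$, apply Theorem 1, and show that the saturation is almost never reached. Units are fixed throughout this section.

Assume that $U_0$ and $v$ have Fourier measures that integrate $e^{|k|^{1/2}}$. Let $v_r=\int|k|^r\,d|\nu_v|$, where $\nu_v$ is the measure of $v$. Choose a compactly supported real function $f$ of the same class, with $f(y)=y$ for $|y|\le1$. For $R\ge1$ put

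$$
U_R=U_0(x)+\sum_iv_i(x)\,R\,f(B_i/R).
$$

From now on $\nu$ is the Fourier measure of $U_R$.

Let $B^0(s)$ be the evolution of $B$ under $\mathcal H_0$ alone. Let $G_x(s)$ and $G_B(s)$ be its responses to unit impulses conjugate to $x$ and $B$, and define

$$
R_0=\int_0^tds\int\left(\|G_x(s)\|\,|k_x|+\|G_B(s)\|\,|k_B|\right)d|\nu|.
$$

**Theorem 2.** Let $\rho_1$ be Gaussian. Assume (4.2), assume that $U_R$ satisfies (5.2) with $n=3$, and let $R_0\le R/8$. Suppose that, for $s\le t$, each $B_i^0(s)$ has mean at most $R/8$ in modulus, and that $B_i^0(s)$ and $\dot B_i^0(s)/\Lambda$ have variances at most $\sigma_0^2$. Suppose also that

$$
n_0:=\min\left(\hbar^{-1/4},\,R^2/8\sigma_0^2\right)\ge1 .
$$

Then, for small $\hbar$ and the observables of Theorem 1(a), the exact quantum dynamics and Eq. (3.5) satisfy

$$
|\delta(a)|\le8u_3\hbar^2\eta^3t+Ct\left(\Lambda+\frac{v_0R}\hbar\right)e^{-n_0/6}.\tag{7.1}
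$$

The constant $C$ depends only on $d$ and $f$. The required smallness of $\hbar$ depends only on $U_0$, $v$, $f$ and a bound on $G_x$ and $G_B$.

*Proof.* Theorem 1 gives the first term for the saturated model. We remove the saturation on each side.

On the quantum side we use a weighted estimate of Combes–Thomas type [19]. Let $\psi_R(s)$ be a purification of $\rho^0$, evolved with $\mathcal H_0+U_R$. Fix $s_0\le t$ and a component $i$. Let $y_s$ be the Heisenberg operator $B_i^0(s_0-s)$, and put $\Xi(y)=(1+|y|/R)^{n_0}$. Then

$$
\frac d{ds}\|\Xi(y_s)\psi_R\|\le\frac1\hbar\left\|\Xi(y_s)\,U_R\,\Xi(y_s)^{-1}-U_R\right\|\,\|\Xi(y_s)\psi_R\|.
$$

The operator $e^{ik\cdot X}$ translates $y_s$ by a number $\zeta$ with $|\zeta|\le\hbar(\|G_x\||k_x|+\|G_B\||k_B|)$. Moreover,

$$
\left|\frac{\Xi(y+\zeta)}{\Xi(y)}-1\right|\le\left(1+\frac{|\zeta|}R\right)^{n_0}-1\le\frac{n_0|\zeta|}R\,e^{n_0\sqrt{|\zeta|/R}} .
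$$

Since $n_0\le\hbar^{-1/4}$, dominated convergence shows that for small $\hbar$ the last exponential at most doubles the integrals against $|\nu|$. The norm thus grows by at most $e^{2n_0R_0/R}\le e^{n_0/4}$.

Initially $y_0$ is Gaussian, so the initial norm is at most $\sqrt2\exp(n_0/8+n_0^2\sigma_0^2/R^2)\le\sqrt2\,e^{n_0/4}$. The function $B_i-Rf(B_i/R)$ vanishes for $|B_i|\le R$ and is bounded by $C|B_i|$ elsewhere. Consequently

$$
\|[B_i-Rf(B_i/R)]\,\psi_R(s_0)\|\le CR\,2^{-n_0}e^{n_0/2}\le CR\,e^{-n_0/6}.
$$

By Duhamel's formula, the saturated and unsaturated wave functions differ by at most $Cv_0Rt\,e^{-n_0/6}/\hbar$.

On the classical side, the two models have identical trajectories as long as all $|B_i|\le R$. In the saturated model $|B-B^0|\le R_0$. Saturation therefore requires the centred Gaussian process $\beta=B_i^0-\overline{B_i^0}$ to exceed $3R/4$ in modulus, for some $i$.

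On an interval of length $1/\Lambda$ we have $\sup|\beta|\le\Lambda\int(|\beta|+|\dot\beta|/\Lambda)\,ds$. Jensen's inequality gives $\overline{\exp(\kappa\sup|\beta|)}\le2e^{2\kappa^2\sigma_0^2}$ for $\kappa>0$. The probability of saturation on that interval is then at most $2e^{-9R^2/128\sigma_0^2}\le2e^{-n_0/2}$. Summing over components and over at most $2\Lambda t$ intervals proves (7.1). ∎

We finally check that these hypotheses can hold with constants independent of $t$. Consider a continuum bath as in Lemma 1, with $\chi$ bounded and integrable, approximated on $[0,t]$ by finite baths. Let the harmonic part be confining, $\Phi>K(0)$.

The matrix $\Phi-\omega^2-\int_0^\infty\chi(s)e^{i\omega s}ds$ is then invertible for $\mathrm{Im}\,\omega\ge0$:

- At $\omega=0$ and off the real axis, this follows from the positivity of $\mathcal H_0$.
- For real $0<|\omega|<\Omega$, its imaginary part $\mp J$ is definite.
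- For real $|\omega|\ge\Omega>\Lambda$, the term $\omega^2$ dominates.

The Paley–Wiener theorem for Volterra equations [20] says that the corresponding response function is integrable. Hence $G_x$ and $G_B$ are bounded and integrable. Solving the linear form of (3.3) then shows that the means of $B^0$ are bounded. It also bounds $\sigma_0^2$ by a constant times the variances of $\xi$, $\dot\xi$, $x(0)$ and $\dot x(0)$.

The product form of $U_R$ gives

$$
\int|k_B||k|_b\,d|\nu|\le C\Big(v_1+\frac{bv_0}R\Big),\qquad
\int|k_x||k|_b\,d|\nu|\le C(1+Rv_2),\qquad
R_0\le C(1+Rv_1).
$$

The coefficients of $v_1$ depend only on $\mathcal H_0$ and $f$. It is therefore enough that $v_1$ lie below a fixed threshold, that $R$ be a sufficiently large constant, and that $\Omega\ge24L\Lambda$. The potential $U_0$ may have many wells and barriers.

Suppose that the variances just listed are $O(k_BT+\hbar\Omega)$ and that $k_BT\ln(1/\hbar)\to0$. This includes $T=0$ and the whole quantum regime $k_BT=O(\hbar\Omega)$. The last term in (7.1), divided by $t$, is then smaller than any power of $\hbar$. The rates of Section VI B hold for Eq. (3.5).

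At fixed $T$, one takes $R$ to be a large multiple of $\sqrt{\ln(1/\hbar)}$, which requires $\Omega\propto\sqrt R$. For an Ohmic bath with an exponential cut-off, (4.3) gives $\eta=\hbar^{-o(1)}$, and the error is $\hbar^{2-o(1)}t$.

## VIII. Conclusions

We have replaced the harmonisation approximation of Ref. [3] by an error estimate for the full anharmonic dynamics. Under the stated conditions, the GLE with Gaussian noise of correlation (3.4) gives the quantum distributions of positions and momenta for times that grow as a power of $1/\hbar$. This holds for unstable motion, position-dependent friction, band-limited baths and zero temperature. No closure relationship is assumed, and the non-Gaussian corrections are determined to every order.

The conditions are narrower than the formal setting of [3]. The noise must act on all coordinates of the open system, so coupling through boundary atoms alone is not covered. The band must be wide compared with the system frequencies, by a factor that we have not optimised, and the nonlinear part of the coupling must be below a threshold.

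We have not shown that the linear growth in time is optimal. The estimates also say nothing about stationary states or exponentially slow escape, where the Gaussian equation is known to fail [8,9]. Treating boundary coupling, and baths no faster than the open system, would be the natural next steps.
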